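\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Hereditary categories with enough projectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

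\begin{abstract}
We classify the Ext-finite hereditary abelian categories with enough projectives, over an arbitrary field and without assuming Serre duality. They are the categories of finitely presented representations of twisted networks. A network is a generalization of a quiver whose paths are linearly ordered sets which may branch anywhere. The network is unique, and over an algebraically closed field there is no twist. The case with Serre duality extends the thread quiver classification of Berg and van Roosmalen to all fields.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field. If $k$ is algebraically closed, an Ext-finite hereditary category with a projective generator is the category of finite-dimensional representations of a finite acyclic quiver. Berg and van Roosmalen \cite{BvR14} weakened the projective generator to enough projectives, at the price of assuming Serre duality. They showed that the resulting categories are those of finitely presented representations of strongly locally finite \emph{thread quivers}, in which arrows may be replaced by locally discrete linearly ordered sets.

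In this paper we remove both Serre duality and the assumption on $k$. Thread quivers are then replaced by \emph{networks}. Roughly speaking, a network is a quiver in which the vertices along a path form an arbitrary linearly ordered set. Paths may split and merge infinitely often, and they may do so at cuts where there is no vertex. A \emph{twist} $\theta$ of a network $C$ places a division algebra at each vertex and prescribes how scalars move past paths. It defines a linear category $k_\theta C$, whose category of finitely presented modules we denote by $\rep_\theta C$. For the trivial twist we write $kC$ and $\rep_k C$.

Our main result is the following; the proof is completed in Section \ref{sec:classification}.

\begin{maintheorem}\label{thm:main}
Let $k$ be any field.
\begin{enumerate}
\item For every network $C$ and every twist $\theta$, the category $\rep_\theta C$ is abelian, hereditary and Ext-finite, and has enough projectives.
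\item Every Ext-finite hereditary abelian category with enough projectives is equivalent to some $\rep_\theta C$. It determines the network $C$ up to isomorphism.
\item If $k$ is algebraically closed, then $C\mapsto\rep_k C$ is a bijection from isomorphism classes of networks to equivalence classes of such categories.
\end{enumerate}
\end{maintheorem}

In particular, over an algebraically closed field these categories have no continuous moduli, and their list does not depend on the field.

The problem belongs to the classification of hereditary categories. Reiten and Van den Bergh \cite{RVdB} treated the noetherian ones with Serre duality, and \cite{BvR11} treats, up to derived equivalence, those with Serre duality which are generated by preprojectives. Outside Serre duality, Paquette, Rock and Y{\i}ld{\i}r{\i}m \cite{PRY} obtained hereditary categories by threading arrows with arbitrary linear orders; see also Del Regno \cite{DR}. Bennett-Tennenhaus and Rock \cite{BTR} consider threaded species. These papers construct and study families of examples. To our knowledge, no classification was available without Serre duality, and thread quivers in the sense of \cite{PRY} do not suffice for one (Example \ref{ex:comb}).

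Let us give the definition. A \emph{network} is a small category $C$ with the following two properties.
\begin{itemize}
\item[(N1)] Each set $C(x,y)$ is finite. If $a\in C(x,y)$ and $b\in C(y,x)$, then $x=y$ and $a=b=1_x$.
\item[(N2)] If $ba=dc$, then there is a morphism $e$ such that either $c=ea$ and $b=de$, or $a=ec$ and $d=be$.
\end{itemize}
Condition (N2) says that the factorizations of a morphism are linearly ordered. It is Levi's equidivisibility condition \cite{Levi}. For categories it has been studied together with a length function \cite{LW}; a network need not have one.

Over a perfect field, the twist can be replaced by a species (Definition \ref{def:species}), and we again obtain a bijection. For finite quivers this is the classical description by species \cite{DR76}, which Dlab and Ringel showed to fail over imperfect fields \cite{DR78}; see also \cite{Berg}.

\begin{maintheorem}\label{thm:species}
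Taking finitely presented representations gives an injection from isomorphism classes of species on reduced networks to equivalence classes of Ext-finite hereditary abelian categories with enough projectives. It is a bijection if and only if $k$ is perfect.
\end{maintheorem}

The last theorem, proven in Section \ref{sec:threads}, makes networks explicit and locates Serre duality in the classification. We write $Q[L]$ for the result of replacing each vertex $v$ of a quiver $Q$ by a nonempty linearly ordered set $L_v$ (Construction \ref{con:blowup}).

\begin{maintheorem}\label{thm:threads}
Let $C$ be a network and $\theta$ a twist over any field $k$.
\begin{enumerate}
\item The convex hull of any finite set of vertices of $C$ is isomorphic to $Q[L]$ for some finite acyclic quiver $Q$.
\item The category $\rep_\theta C$ has Serre duality if and only if $k_\theta C\cong(k_\eta Q)[L]$, where $Q$ is a strongly locally finite quiver, $\eta$ is a twist, and each $L_v$ is locally discrete with a minimum and a maximum.
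\end{enumerate}
\end{maintheorem}

For algebraically closed $k$, the second part recovers the main theorem of \cite{BvR14}.

The main step is to construct a multiplicative basis of the category of indecomposable projectives. Each finite subcategory has one, but such a basis need not extend to a larger subcategory. Without Hom-finiteness there may be no global basis at all (Example \ref{ex:infinite}). Since irreducible maps need not exist, we use a numerical invariant of pairs of objects to find \emph{gaps}, which take over the role of arrows.

We do not treat categories without enough projectives. Over imperfect fields our uniqueness statement concerns the network only, and we give no normal form for the twist.

\section{Preliminaries}

\subsection{Notations and conventions}

The field $k$ is arbitrary, and $V^*$ is the dual of a vector space $V$. Categories are essentially small, functors between $k$-linear categories are $k$-linear, and composition is written from right to left. A \emph{module} over a $k$-linear category $\fa$ is a contravariant functor to vector spaces, and a \emph{left module} is a covariant one. We write $\modu\fa$ for the finitely presented modules, $\add\fa$ for the finitely generated projective modules, and $\fa_S$ for the full subcategory on a set of objects $S$.

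Intervals in a poset are denoted by $[x,y]$, $]x,y]$, and so on. The \emph{convex hull} of a subset $S$ is $[S]=\bigcup_{x,y\in S}[x,y]$. A linear order is \emph{locally discrete} if each nonmaximal element has an immediate successor and each nonminimal element has an immediate predecessor. A quiver is \emph{strongly locally finite} if only finitely many paths start or end at any given vertex.

\subsection{Semi-hereditary categories}

A small $k$-linear category is \emph{semi-hereditary} if the finitely generated submodules of finitely generated projective modules are projective. A \emph{spectroid} is a small Hom-finite $k$-linear category whose objects are pairwise nonisomorphic and have local endomorphism rings.

If $\fa$ is a semi-hereditary spectroid, then $\modu\fa$ is abelian, hereditary and Ext-finite, with enough projectives. Conversely, any category with these properties is equivalent to $\modu\fa$, where $\fa$ is its spectroid of indecomposable projectives, and $\fa$ is semi-hereditary. Our task is therefore to classify semi-hereditary spectroids up to isomorphism.

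The next lemma is known \cite[Theorem 1.6]{AR}, \cite[Proposition 4.2]{vR}.

\begin{lemma}\label{lem:local}
Let $\fa$ be a small $k$-linear category whose objects have local endomorphism rings. Then $\fa$ is semi-hereditary if and only if $\fa_S$ is semi-hereditary for all finite $S$.
\end{lemma}

\begin{proof}
Being semi-hereditary means that each $\varphi\colon X\to Y$ in $\add\fa$ admits a decomposition $X=K\oplus X'$ with $\varphi|_K=0$ and $\varphi|_{X'}$ a monomorphism. This passes to full subcategories, as $K$ and $X'$ are summands of $X$. Conversely, choose a finite $S$ with $X,Y\in\add\fa_S$ and decompose $X$ there. For a finite $S'\supseteq S$, decompose $X'$ in $\add\fa_{S'}$. The summand killed by $\varphi$ lies in $\add\fa_S$ and is thus zero. So $\varphi|_{X'}$ is a monomorphism in every $\add\fa_{S'}$, and hence in $\add\fa$.
\end{proof}

A finite-dimensional algebra is left hereditary if and only if it is right hereditary, so the opposite of a semi-hereditary spectroid is semi-hereditary.

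We write $D_x=\fa(x,x)$. For an object $w$, let $\fa^w(x,y)\subseteq\fa(x,y)$ be the span of the morphisms factoring through $w$. It is a $D_y$-$D_x$-subbimodule.

\begin{lemma}\label{lem:basic}
Let $\fa$ be a semi-hereditary spectroid.
\begin{enumerate}
\item Each $D_x$ is a division algebra, and composites of nonzero morphisms are nonzero. Setting $x\le y$ if $\fa(x,y)\ne0$ defines a partial order.
\item For $x\le w_1\le\dots\le w_n\le y$, the composition map
\[
\fa(w_n,y)\otimes_{D_{w_n}}\cdots\otimes_{D_{w_1}}\fa(x,w_1)\longrightarrow\fa(x,y)
\]
is injective, with image $\bigcap_i\fa^{w_i}(x,y)$.
\item If $w_1,\dots,w_n$ are pairwise incomparable, the sum $\sum_i\fa^{w_i}(x,y)$ is direct.
\item For any objects $w,w_1,\dots,w_n$ we have, inside $\fa(x,y)$, that $\fa^w\cap\sum_i\fa^{w_i}=\sum_i(\fa^w\cap\fa^{w_i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero map between indecomposable projectives has projective image and is therefore a monomorphism. Together with Hom-finiteness this gives (1).

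For the rest we may assume that $\fa$ has finitely many objects. The radical of $\fa(x,-)$ is projective. So there are morphisms $a\colon x\to y_a$ with $y_a>x$, which we call arrows, inducing an isomorphism $\bigoplus_a\fa(y_a,-)\cong\rad\fa(x,-)$. By descending induction on $x$, the paths of arrows from $x$ to $y$ form a basis of the left $D_y$-space $\fa(x,y)$. The tensor product in (2) then has a left basis of tensors of paths. Composition maps this basis bijectively to the paths through $w_1,\dots,w_n$. In particular $\fa^w(x,y)$ is spanned by the paths through $w$. Statements (2), (3) and (4) follow.
\end{proof}

\subsection{Serre duality}

An abelian category has \emph{Serre duality} if its bounded derived category has an autoequivalence $\bS$ with natural isomorphisms $\Hom(X,Y)^*\cong\Hom(Y,\bS X)$. We need \cite[Proposition 4.1 and Corollary 4.9]{BvR14} over an arbitrary field, so we recall the argument.

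\begin{proposition}\label{prop:serre}
Let $\fa$ be a semi-hereditary spectroid. Then $\modu\fa$ has Serre duality if and only if, for all $x$, the module $\fa(x,-)^*$ and the left module $\fa(-,x)^*$ are finitely presented.
\end{proposition}

\begin{proof}
We have $D^b(\modu\fa)\simeq K^b(\add\fa)$, whose opposite is $K^b(\add\fa^{\mathrm{op}})$. If $\bS$ exists, testing against shifted projectives shows that $\bS\,\fa(-,x)$ is the module $\fa(x,-)^*$ in degree zero. This module is therefore finitely presented. The second condition is dual.

Conversely, under the first condition the Nakayama functor $\fa(-,x)\mapsto\fa(x,-)^*$, applied termwise, is a right Serre functor. The second condition similarly gives a left Serre functor. A Hom-finite category with both has a Serre functor \cite[Section I.1]{RVdB}.
\end{proof}

\section{Networks}

Let $C$ be a network. We call its objects \emph{vertices} and its morphisms \emph{paths}. The vertices are partially ordered by $x\le y$ if $C(x,y)\neq\emptyset$.

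A path $p$ \emph{passes through} $w$ if $p=ba$ for some $a$ ending at $w$. By (N1) and (N2), the paths $a$ and $b$ are then unique. The \emph{support} $|p|$ is the set of vertices through which $p$ passes. By (N2) it is linearly ordered, and $|ba|=|a|\cup|b|$. For $u\le v$ in $|p|$ we write $p_{uv}$ for the subpath from $u$ to $v$. Full subcategories of networks are networks.

The path category of a quiver with finitely many paths between any two vertices is a network, which we identify with the quiver. The converse below is a form of Levi's theorem \cite{Levi}.

\begin{lemma}\label{lem:quiver}
A network in which all paths have finite support is the path category of a quiver.
\end{lemma}

\begin{proof}
Take as arrows the paths whose support has two elements. Cutting a path at all vertices of its support writes it as a composite of arrows. Any factorization into arrows has these intermediate vertices, and so is this one.
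\end{proof}

\begin{construction}\label{con:blowup}
Let $C$ be a network and let $L_v$ be a nonempty linearly ordered set for each vertex $v$. The category $C[L]$ has objects $(v,l)$ with $l\in L_v$. We put
\[
C[L]\big((v,l),(w,m)\big)=
\begin{cases}
\emptyset&\text{if $v=w$ and $l>m$,}\\
C(v,w)&\text{otherwise,}
\end{cases}
\]
with the composition of $C$. This is again a network. For a semi-hereditary spectroid $\fb$ we define $\fb[L]$ by the same formula, with $0$ in place of $\emptyset$.
\end{construction}

Threading an arrow in the sense of \cite{BvR14,PRY} amounts to inserting a new vertex $v$ in the arrow and replacing $v$ by a linear order. Thus Hom-finite thread quivers are networks of the form $Q[L]$.

\begin{example}\label{ex:comb}
A poset is a network if and only if all its intervals $[x,y]$ are linearly ordered.
\begin{enumerate}
\item Place two incomparable elements $a,b$ above $\bN$. This network has the form $Q[L]$, but it is not a thread quiver: the paths $0\to a$ and $0\to b$ have no longest common initial segment.
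\item Adjoin to the linear order $\bQ$ a new element $r'$ for each $r\in\bQ$, lying above exactly the rationals $s\le r$. This network is not of the form $Q[L]$ for any quiver $Q$. Indeed, if rationals $r<s$ belonged to the same $L_v$, the path $r\to r'$ would pass through $s$. So the path $0\to1$ would meet infinitely many $L_v$.
\end{enumerate}
\end{example}

\begin{definition}
A \emph{twist} $\theta$ of a network $C$ consists of a finite-dimensional division $k$-algebra $D_x$ for each vertex $x$, and a $k$-linear map $\delta_{p,q}\colon D_x\to D_y$ for each pair $p,q\in C(x,y)$, subject to the following conditions.
\begin{itemize}
\item[(T1)] For $x\le y$, the map $d\mapsto(\delta_{p,q}(d))_{p,q}$ is a unital algebra homomorphism from $D_x$ to square matrices over $D_y$. It is the identity for $x=y$.
\item[(T2)] For $p,q\in C(x,y)$ and $p',q'\in C(y,z)$ we have $\delta_{p'p,q'q}=\delta_{p',q'}\circ\delta_{p,q}$. Moreover, $\delta_{p'p,r}=0$ if $r$ does not pass through $y$.
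\end{itemize}
The category $k_\theta C$ has the vertices of $C$ as objects, with
\[
k_\theta C(x,y)=\bigoplus_{p\in C(x,y)}D_y\,p,\qquad
(d'p')(dp)=\sum_{q'}d'\,\delta_{p',q'}(d)\;q'p .
\]
We put $\rep_\theta C=\modu k_\theta C$. The twist is \emph{trivial} if all $D_x=k$. In that case (T1) determines $\delta$, and $k_\theta C$ is the linearization $kC$.
\end{definition}

\begin{definition}\label{def:species}
A network $\Gamma$ is \emph{reduced} if its paths are determined by their supports. A \emph{species} $M$ on $\Gamma$ consists of
\begin{itemize}
\item a finite-dimensional division $k$-algebra $D_x$ for each vertex $x$,
\item a nonzero finite-dimensional $D_y$-$D_x$-bimodule $M_s$ for each path $s\colon x\to y$, with $k$ acting centrally and $M_{1_x}=D_x$,
\item associative and unital bimodule isomorphisms $M_{s'}\otimes_{D_y}M_s\cong M_{s's}$ for all $s\colon x\to y$ and $s'\colon y\to z$.
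\end{itemize}
Its \emph{tensor category} $T(M)$ is given by $T(M)(x,y)=\bigoplus_{s\in\Gamma(x,y)}M_s$. A \emph{representation} of $M$ is a module over $T(M)$. An isomorphism of species is an isomorphism of networks together with compatible isomorphisms of the algebras and bimodules.
\end{definition}

\begin{proposition}\label{prop:converse}
The categories $k_\theta C$ and $T(M)$ are semi-hereditary spectroids.
\end{proposition}

\begin{proof}
By (T1) and (T2), both bracketings of $(d''p'')(d'p')(dp)$ equal
\[
\sum_{r',r''}d''\,\delta_{p'',r''}\big(d'\delta_{p',r'}(d)\big)\;r''r'p .
\]
So $k_\theta C$ is a $k$-linear category. Both $k_\theta C$ and $T(M)$ are spectroids by (N1).

By Lemmas \ref{lem:local} and \ref{lem:quiver} we may assume that the network is a finite acyclic quiver. Each nontrivial path from $x$ begins with a unique arrow $a\colon x\to y_a$. The radical of the left projective at $x$ is therefore $\bigoplus_ak_\theta C(y_a,-)$ in the first case, and $\bigoplus_aT(M)(y_a,-)\otimes_{D_{y_a}}M_a$ in the second. It is projective in both cases, so the corresponding finite-dimensional algebra is hereditary.
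\end{proof}

\section{Thin pairs and gaps}

Throughout this section, $\fa$ is a semi-hereditary spectroid. For $x\le y$, let $\nu(x,y)$ be the product of the dimensions of $\fa(x,y)$ over $D_y$ and over $D_x$. Thus
\[
\nu(x,y)=\frac{(\dim_k\fa(x,y))^2}{\dim_kD_x\cdot\dim_kD_y}
\]
is a positive integer. For $x\le w_1\le\dots\le w_n\le y$, Lemma \ref{lem:basic}(2) gives
\begin{equation}\label{eq:nu}
\nu(x,y)\ge\nu(x,w_1)\,\nu(w_1,w_2)\cdots\nu(w_n,y),
\end{equation}
with equality if and only if $\fa^{w_i}(x,y)=\fa(x,y)$ for all $i$. In particular, $\nu$ does not increase when passing to a subinterval.

\begin{definition}
A pair $x\le y$ is \emph{thin} if $\nu(x,y)=1$, and \emph{thick} otherwise.
\end{definition}

Let $(x,y)$ be thin. Every nonzero $f\in\fa(x,y)$ satisfies $D_yf=\fa(x,y)=fD_x$, and so defines an isomorphism $D_x\cong D_y$. By \eqref{eq:nu} and Lemma \ref{lem:basic}(3), the interval $[x,y]$ is linearly ordered and all pairs in it are thin. The nonzero Hom spaces between objects of $[x,y]$ thus all have the same dimension over $k$.

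The extension argument in the next lemma is in the spirit of Bergman's proof of N\"obeling's theorem \cite{Bergman}.

\begin{lemma}\label{lem:thin}
There are nonzero morphisms $t(x,y)\in\fa(x,y)$, one for each thin pair, such that $t(x,y)=t(w,y)\,t(x,w)$ for all $w\in[x,y]$.
\end{lemma}

\begin{proof}
Consider partial solutions $t$ defined on a set $\mathcal T$ of thin pairs, where $\mathcal T$ contains the diagonal and is closed under passing to subintervals. By Zorn's lemma there is a maximal one. Suppose that a thin pair $(x,y)$ is not in $\mathcal T$.

For $u\le v$ in $[x,y]$, write $u\sim v$ if there is a sequence $u=u_0\le\dots\le u_n=v$ with all $(u_{i-1},u_i)\in\mathcal T$. Let $t'(u,v)$ be the composite of the $t(u_{i-1},u_i)$. Any two such sequences have a common refinement, so $t'(u,v)$ is well defined. The symmetric closure of $\sim$ is an equivalence relation with convex classes, and $t'$ is multiplicative on each class.

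In each class choose an element $z$ and a nonzero $g_z\in\fa(x,z)$. For the other elements $u$ of the class define $g_u\in\fa(x,u)$ by
\[
g_u=t'(z,u)g_z\quad(u\ge z),\qquad t'(u,z)g_u=g_z\quad(u\le z).
\]
The second equation has a unique solution, since composition with $t'(u,z)$ is an injection between spaces of the same dimension. By cancellation, $g_v=t'(u,v)g_u$ whenever $u\le v$ and $u\sim v$.

For arbitrary $u\le v$ in $[x,y]$, there is likewise a unique $t''(u,v)$ with $g_v=t''(u,v)g_u$. These morphisms are multiplicative. They extend $t'$, and hence agree with $t$ where both are defined. We may thus add all pairs in $[x,y]$ to $\mathcal T$, contradicting maximality.
\end{proof}

We fix such a family $t$. Note that $t(x,x)=1_x$. For a thick pair $(x,y)$, put
\[
I=\{u\in[x,y]\mid\nu(u,y)=\nu(x,y)\},\qquad
J=\{v\in[x,y]\mid\nu(x,v)=\nu(x,y)\}.
\]
The remaining objects of $[x,y]$ are called \emph{inner}. Thus $w\in[x,y]$ is inner if and only if both $\nu(x,w)$ and $\nu(w,y)$ are smaller than $\nu(x,y)$. We put
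\[
R(x,y)=\sum_{w\text{ inner}}\fa^w(x,y).
\]
A \emph{contraction} of $(x,y)$ is a pair $u\le v$ in $[x,y]$ with $\nu(u,v)=\nu(x,y)$. A contraction of a contraction is a contraction.

\begin{lemma}\label{lem:contraction}
Let $(x,y)$ be thick.
\begin{enumerate}
\item The sets $I$ and $J$ are linearly ordered, and $\fa^z(x,y)=\fa(x,y)$ for $z\in I\cup J$. For $u\in I$ and $v\in J$, we have $u<v$, all inner objects lie between $u$ and $v$, and $(x,u)$ and $(v,y)$ are thin.
\item The contractions of $(x,y)$ are the pairs in $I\times J$. Any two of them have a common contraction.
\item A contraction $(u,v)$ has the same inner objects as $(x,y)$. The map
\[
\kappa\colon\fa(u,v)\to\fa(x,y),\qquad h\mapsto t(v,y)\,h\,t(x,u),
\]
is bijective, is semilinear on both sides for the isomorphisms $D_u\cong D_x$ and $D_v\cong D_y$, and maps $R(u,v)$ onto $R(x,y)$. The maps $\kappa$ are compatible with iterated contraction.
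\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $u\in I$ we have $\nu(x,y)\ge\nu(x,u)\nu(u,y)=\nu(x,u)\nu(x,y)$. Hence $(x,u)$ is thin and $\fa^u(x,y)=\fa(x,y)$. By Lemma \ref{lem:basic}(3), $u$ is comparable with every object of $[x,y]$. The dual statements hold for $J$. By monotonicity of $\nu$, the set $I$ is closed downwards in $[x,y]$ and $J$ is closed upwards. They are disjoint, as a common element would give $\nu(x,y)\ge\nu(x,y)^2$. This proves (1).

(2) A contraction lies in $I\times J$ by monotonicity. If $(u,v)\in I\times J$, then equality holds in \eqref{eq:nu} for $x\le u\le v\le y$, so $\nu(u,v)=\nu(x,y)$. A common contraction of $(u,v)$ and $(u',v')$ is $(\max(u,u'),\min(v,v'))$.

(3) An inner object of $(x,y)$ lies in $[u,v]$, and it is inner for $(u,v)$ by monotonicity. If $w\in[u,v]\cap I$, then $\nu(w,v)=\nu(x,y)$ by (2), so $w$ is not inner for $(u,v)$. The case $w\in J$ is dual.

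Since $(x,u)$ and $(v,y)$ are thin, $\kappa$ is semilinear. Lemma \ref{lem:basic}(2), applied to $u\le v$, shows that $\kappa$ is bijective. Applied to $u\le w\le v$, it shows that $\kappa(\fa^w(u,v))=\fa^w(x,y)$ for inner $w$. Compatibility follows from (1) and Lemma \ref{lem:thin}.
\end{proof}

By part (2), having a common contraction is an equivalence relation on thick pairs.

\begin{definition}
A \emph{gap} of $\fa$ is an equivalence class of thick pairs.
\end{definition}

For two pairs in the same gap, the maps $\kappa$ from a common contraction give a bijection between their Hom spaces. It does not depend on the common contraction, because any two of these have a common contraction in turn. We refer to this bijection as \emph{transport}.

\begin{definition}
A \emph{path basis} of $\fa$ is a (nonlinear) subcategory $C$ with the same objects, such that each $C(x,y)$ is a basis of the left $D_y$-space $\fa(x,y)$.
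\end{definition}

\begin{construction}\label{con:basis}
In each gap choose one pair $(x_0,y_0)$, and choose a possibly empty set $B(x_0,y_0)\subseteq\fa(x_0,y_0)$ which is a left basis modulo $R(x_0,y_0)$. By transport we obtain, for every thick pair, a left basis $B(x,y)$ of $\fa(x,y)$ modulo $R(x,y)$. For every contraction we have $\kappa B(u,v)=B(x,y)$.

Let $C$ be the subcategory of $\fa$ generated by the $t(x,y)$ for thin pairs and the sets $B(x,y)$ for thick pairs.
\end{construction}

\begin{theorem}\label{thm:basis}
The subcategory $C$ is a path basis of $\fa$.
\end{theorem}

\begin{proof}
We use induction on $\nu(x,y)$. If $(x,y)$ is thin, then all pairs in $[x,y]$ are thin, and $C(x,y)=\{t(x,y)\}$ by Lemma \ref{lem:thin}.

Let $(x,y)$ be thick. For inner $w$, let $C_w$ be the set of products $C(w,y)C(x,w)$. We claim that
\[
C(x,y)=B(x,y)\cup\bigcup_{w\text{ inner}}C_w .
\]
Indeed, consider a composite of generators with no inner intermediate object. It starts in $I$, and exactly one generator leads from some $u\in I$ to some $v\in J$. That generator lies in $B(u,v)$. The generators before it compose to $t(x,u)$, and those after it to $t(v,y)$. So the composite lies in $\kappa B(u,v)=B(x,y)$.

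It remains to show that $\bigcup_wC_w$ is a basis of $R(x,y)$. We omit $(x,y)$ from the notation $\fa^w(x,y)$. By induction and Lemma \ref{lem:basic}(2), each $C_w$ is a basis of $\fa^w$. Moreover, $\fa^w\cap\fa^{w'}$ is spanned by $C_w\cap C_{w'}$ for all inner $w,w'$. This is clear for incomparable $w,w'$, where the intersection is zero. For $w\le w'$, the intersection is spanned by $C(w',y)C(w,w')C(x,w)$, again by induction and Lemma \ref{lem:basic}(2).

Now let $w_1,\dots,w_n$ be inner. By Lemma \ref{lem:basic}(4), the space $\fa^{w_n}\cap\sum_{i<n}\fa^{w_i}$ is spanned by
\[
U=C_{w_n}\cap\bigcup_{i<n}C_{w_i}.
\]
As $C_{w_n}$ is linearly independent, $C_{w_n}\setminus U$ is linearly independent modulo $\sum_{i<n}\fa^{w_i}$. By induction on $n$, the set $\bigcup_{i\le n}C_{w_i}$ is linearly independent. Hence $\bigcup_wC_w$ is a basis of $R(x,y)$.
\end{proof}

\section{Classification by networks}\label{sec:classification}

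We keep the semi-hereditary spectroid $\fa$.

\begin{proposition}\label{prop:network}
Every path basis $C$ of $\fa$ is a network, and $\fa\cong k_\theta C$ for some twist $\theta$. The space $\fa^w(x,y)$ is spanned by the paths through $w$.
\end{proposition}

\begin{proof}
Condition (N1) follows from Lemma \ref{lem:basic}(1). By Lemma \ref{lem:basic}(2), composition is injective on $C(w,y)\times C(x,w)$, and its image is a basis of $\fa^w(x,y)$.

Suppose that $ba=dc$ in $C(x,y)$, with $a$ ending at $w$ and $c$ ending at $w'$. Then $\fa^w(x,y)\cap\fa^{w'}(x,y)\ne0$, so $w$ and $w'$ are comparable, say $w\le w'$. The intersection is spanned by the subset $C(w',y)C(w,w')C(x,w)$ of the basis $C(x,y)$. Hence $ba=d'ea'$ is such a triple product. Injectivity of composition at $w$ and at $w'$ gives $a'=a$, $d'e=b$, $ea'=c$ and $d'=d$. This is (N2).

Finally, define $\delta$ by $pd=\sum_q\delta_{p,q}(d)\,q$ for $p\in C(x,y)$ and $d\in D_x$. Conditions (T1) and (T2) follow from associativity in $\fa$, and the composition of $\fa$ is that of $k_\theta C$.
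\end{proof}

\begin{proposition}\label{prop:unique}
Any two path bases $C$ and $C'$ of $\fa$ are isomorphic as networks.
\end{proposition}

\begin{proof}
For a thin pair, $C(x,y)$ has one element $t_C(x,y)$, and this family is as in Lemma \ref{lem:thin}. For a thick pair, let $B_C(x,y)$ be the set of paths through no inner object. By Proposition \ref{prop:network} it is a basis modulo $R(x,y)$, so it has the same cardinality as $B_{C'}(x,y)$.

If $(u,v)$ is a contraction of $(x,y)$, then every path $x\to y$ passes through $u$ and $v$. So the map $\kappa$ formed with $t_C$ restricts to bijections $C(u,v)\to C(x,y)$ and $B_C(u,v)\to B_C(x,y)$. The same holds for $C'$. Choose a bijection $B_C(x,y)\to B_{C'}(x,y)$ for one pair in each gap, and transport it to the other pairs.

We define $\Phi\colon C(x,y)\to C'(x,y)$, and check that it respects all factorizations, by induction on $\nu(x,y)$. For thin pairs there is no choice and nothing to check. For a thick pair, use the chosen bijection on $B_C(x,y)$. If $p$ passes through an inner object $w$, put $\Phi(p)=\Phi(p_{wy})\Phi(p_{xw})$. Two inner objects $w\le w'$ on $p$ both give $\Phi(p_{w'y})\Phi(p_{ww'})\Phi(p_{xw})$ by induction. So $\Phi$ is well defined and respects factorizations at inner objects.

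Consider a factorization $p=p_{uy}\,t_C(x,u)$ at $u\in I$. If $p\in B_C(x,y)$, it is respected by the definition of transport. Otherwise $p$ passes through an inner $w$, which is also inner for $(u,y)$, and induction gives
\[
\Phi(p)=\Phi(p_{wy})\,\Phi(p_{uw})\,t_{C'}(x,u)=\Phi(p_{uy})\,t_{C'}(x,u).
\]
Factorizations at objects of $J$ are treated dually. Thus $\Phi$ is a functor.

The inverse bijections define a functor $C'\to C$ in the same way. By induction on $\nu$, the paths $t_C(x,y)$ and the sets $B_C(x,y)$ generate $C$, and similarly for $C'$. Both composite functors fix these generators, so they are identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:converse}. The existence statement in (2) follows from Theorem \ref{thm:basis} and Proposition \ref{prop:network}. An equivalence $\rep_\theta C\simeq\rep_{\theta'}C'$ induces an isomorphism $k_\theta C\cong k_{\theta'}C'$ of the spectroids of projectives. Then $C$ and $C'$ are path bases of the same spectroid, and $C\cong C'$ by Proposition \ref{prop:unique}. If $k$ is algebraically closed, every twist is trivial, which gives (3).
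\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:species}]
The map is well defined by Proposition \ref{prop:converse}. To see that it is injective, we recover $M$ from $\fa=T(M)$. For a set $\sigma$ of objects containing $x$ and $y$, put
\[
F_\sigma=\bigcap_{w\in\sigma}\fa^w(x,y),\qquad
F'_\sigma=\sum_{w\notin\sigma}F_\sigma\cap\fa^w(x,y).
\]
We have $\fa^w(x,y)=\bigoplus_{w\in|s|}M_s$, and the network is reduced. So $F_\sigma/F'_\sigma\cong M_s$ if $\sigma=|s|$ for a path $s\colon x\to y$, and $F_\sigma/F'_\sigma=0$ otherwise. The structure maps of $M$ are induced by composition in $\fa$. Thus $\fa$ determines the network and the species.

Let $k$ be perfect and let $\fa$ be a semi-hereditary spectroid. The algebras $D_y\otimes_kD_x^{\mathrm{op}}$ are semisimple. In Construction \ref{con:basis} we may therefore take $B(x_0,y_0)$ to be a left basis of a bimodule complement of $R(x_0,y_0)$. By semilinearity of $\kappa$, each $B(x,y)$ then spans a subbimodule. All paths in $B(x,y)$ have the same support $I\cup J$. Hence the inclusion
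\[
pD_x\subseteq\sum_{|q|=|p|}D_y\,q\qquad(p\in C(x,y))
\]
holds for the generators of $C$. It passes to composites, so it holds for all paths.

Let $\Gamma$ be the category with the same objects whose morphisms are the supports of paths of $C$, composed by taking unions. It is a reduced network, since $|p_{uv}|=|p|\cap[u,v]$. By the inclusion above, $M_s=\bigoplus_{|p|=s}D_yp$ is a subbimodule of $\fa(x,y)$. The paths with support $s's$ are exactly the composites of a path with support $s$ and one with support $s'$. So composition gives isomorphisms $M_{s'}\otimes M_s\cong M_{s's}$, and $\fa=T(M)$.

Let $k$ be imperfect. We use an example of the type found in \cite{DR78}. Choose a purely inseparable extension $K=k(\alpha)$ of prime degree, with the derivation $\partial=d/d\alpha$. Take the quiver with arrows $1\to2\to3$ and $b\colon1\to3$, and let $q$ be its path of length two. Put $K$ at each vertex, let the first two arrows commute with $K$, and set $b\lambda=\lambda b+\partial(\lambda)q$. This is a twist. For every $\mu\in K$ we have
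\[
(b+\mu q)\alpha=\alpha(b+\mu q)+q,
\]
so $\fa^2(1,3)=Kq$ has no bimodule complement in $\fa(1,3)$. In a tensor category it would have one.
\end{proof}

The next example shows that Hom-finiteness is essential, even when all indecomposable projectives have endomorphism ring $k$.

\begin{example}\label{ex:infinite}
Let $W_0,W_1,\dots$ be copies of $k^2$, and put $\xi=e_1\otimes e_1+e_2\otimes e_2$. Let $V_n$ be the direct limit of the spaces $W_n\otimes\dots\otimes W_{2m-1}$ along the maps $v\mapsto v\otimes\xi$. Define a category $\fa$ with objects $x_0<x_1<\dots<y$ by
\[
\fa(x_n,x_m)=W_n\otimes\dots\otimes W_{m-1},\qquad\fa(x_n,y)=V_n,\qquad\fa(y,y)=k,
\]
with concatenation as composition. Each finite full subcategory is the linear path category of an acyclic quiver, possibly with infinitely many arrows. By Lemma \ref{lem:local}, $\modu\fa$ is hereditary with enough projectives.

However, $\fa$ is not the linearization of any category. If it were, the bijection $\fa(x_0,x_n)\otimes V_n\to V_0$ would make every basis vector of $V_0$ a pure tensor, for every $n$. But a nonzero vector of $V_0$ has the form $v\otimes\xi\otimes\xi\otimes\cdots$, and it is not pure for large odd $n$.
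\end{example}

\section{Threads and Serre duality}\label{sec:threads}

Let $\fa$ be a semi-hereditary spectroid with a path basis $C$. For a thin pair, $t(u,v)$ now denotes the unique path from $u$ to $v$.

\begin{definition}
Objects $u\le v$ are \emph{linked} if
\begin{align*}
\dim_k\fa(w,u)&=\dim_k\fa(w,v)\quad\text{for all $w\notin{]u,v]}$, and}\\
\dim_k\fa(v,w)&=\dim_k\fa(u,w)\quad\text{for all $w\notin{[u,v[}$.}
\end{align*}
\end{definition}

Taking $w=u$ and $w=v$ shows that a linked pair is thin. The conditions say that composition with $t(u,v)$ is bijective on the spaces concerned.

\begin{proposition}\label{prop:linked}
The symmetric closure of being linked is an equivalence relation, whose classes are convex and linearly ordered. Let $\fb$ be the full subcategory on a set $S$ of representatives, and let $L_v$ be the class of $v\in S$. Then $\fa\cong\fb[L]$ and $C\cong C_S[L]$.
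\end{proposition}

\begin{proof}
Let $u\le z\le v$. If $(u,z)$ and $(z,v)$ are linked, then clearly so is $(u,v)$. The converse also holds. For $w$ outside $[u,v]$ the relevant dimensions are monotone along $u\le z\le v$, and $[u,v]$ is a chain of thin pairs.

If $(u,v)$ and $(u,v')$ are linked, then either $v'\in[u,v[$ or $\fa(v,v')\cong\fa(u,v')\ne0$. So $v$ and $v'$ are comparable, and hence linked. Together with its dual, this proves the first statement.

Fix $v,w\in S$ and consider the spaces $\fa(x,y)$ with $x\in L_v$ and $y\in L_w$, where $x\le y$ if $v=w$. Composition with the paths $t$ gives bijections between them when $x$ decreases or $y$ increases. These bijections form a directed system, so they identify all these spaces with $\fb(v,w)$. The identifications preserve paths, and they respect composition by associativity.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\fa$ is the convex hull of a finite set $S$, then it has only finitely many classes of linked objects.
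\end{proposition}

\begin{proof}
For an object $u$, let $d(u)$ be the list of the dimensions of $\fa(x,u)$ and $\fa(u,y)$ for $x,y\in S$. These spaces embed into Hom spaces between objects of $S$, so $d$ takes finitely many values. By Lemma \ref{lem:basic}(3), an antichain has at most $\sum_{x,y\in S}\dim_k\fa(x,y)$ elements. It thus suffices to show that $u<v$ are linked if $d(u)=d(v)$.

Choose a nonzero $f\colon u\to v$, so that $\fa(x,v)=f\,\fa(x,u)$ for all $x\in S$. Taking $x\le u$ and using Lemma \ref{lem:basic}(2), we find $\fa(u,v)=fD_u$.

Let $w\notin{]u,v]}$. If $w\not\le v$, then $\fa(w,u)=\fa(w,v)=0$. Otherwise choose $x\in S$ with $x\le w$. As $\fa^u(x,v)=\fa(x,v)$, the objects $w$ and $u$ are comparable, so $w\le u$. By Lemma \ref{lem:basic}(2), both $\fa(w,v)\otimes\fa(x,w)$ and $\fa(u,v)\otimes\fa(w,u)\otimes\fa(x,w)$ map isomorphically onto $\fa^w(x,v)$. Hence $\fa(w,v)=f\,\fa(w,u)$. The other condition is dual.
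\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threads}]
For (1), apply Propositions \ref{prop:linked} and \ref{prop:finite} to the linearization of the convex hull, and use Lemma \ref{lem:quiver}.

For (2), write $\fa=k_\theta C$. Given an isomorphism $\fa\cong\fb[L]$, let $\pi\colon\fa\to\fb$ be the projection and $\pi^*$ the exact functor of composition with $\pi$.

First suppose that $\fa=\fb[L]$ with $\fb=k_\eta Q$ and $L$ as in the theorem. The module $\fb(v,-)^*$ is finite-dimensional, and hence finitely presented. Since $\pi^*\fb(-,w)=\fa(-,(w,\max L_w))$, the module $\pi^*\fb(v,-)^*$ is finitely presented as well. For $x=(v,l)$, the natural surjection $\pi^*\fb(v,-)^*\to\fa(x,-)^*$ has a kernel which is constant on $\{(v,m)\mid m<l\}$ and zero elsewhere. This kernel is either zero or generated at the immediate predecessor of $x$. So $\fa(x,-)^*$ is finitely presented. The dual statement holds as well, and Proposition \ref{prop:serre} gives Serre duality.

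Conversely, assume Serre duality and write $\fa=\fb[L]$ as in Proposition \ref{prop:linked}. For each $x$, Proposition \ref{prop:serre} provides a finite set $T_x$ and an exact sequence of left modules
\[
0\to\fa(x,-)\to E^0\to E^1,
\]
where $E^0$ and $E^1$ are finite sums of modules $\fa(-,z)^*$ with $z\in T_x$. In particular, each $y\ge x$ lies below an element of $T_x$. Since $\Hom(N,\fa(-,z)^*)=N(z)^*$, we also obtain:
\begin{itemize}
\item[$(*)$] If a map $N'\to N$ of left modules is bijective at all objects of $T_x$, then $\Hom(N,\fa(x,-))\to\Hom(N',\fa(x,-))$ is bijective.
\end{itemize}
The dual statements hold too. We verify the required properties in three steps.

\emph{Step 1: $\fb=k_\eta Q$ with $Q$ strongly locally finite.} Using $T_x$ and the dual sets for its elements, we find a finite set $S$ such that $[S]$ contains each $y\ge x$ and everything below such a $y$. Two objects above $x$ which are linked in $\fa_{[S]}$ are then linked in $\fa$. By Proposition \ref{prop:finite}, the objects above $x$ meet finitely many classes. Dually, so do the objects below $x$. Each object of $\fb$ is thus comparable with only finitely many others. The claim follows from Proposition \ref{prop:network} and Lemma \ref{lem:quiver}.

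\emph{Step 2: each class is locally discrete.} Suppose that $x$ is not minimal in its class and has no immediate predecessor there. Choose $u<x$ in the class such that $[u,x[$ does not meet $T_x$. Then $(*)$ applies to $\fa(x,-)\to\fa(u,-)$ and gives $0=\fa(x,u)\cong\fa(x,x)$, a contradiction. Successors are treated dually.

\emph{Step 3: each class has a maximum and a minimum.} Suppose that $L_v$ has no maximum. Let $a_j\colon v\to w_j$ be the arrows of $Q$ starting at $v$, and put
\[
N'=\pi^*\rad\fb(v,-)\cong\bigoplus_j\pi^*\fb(w_j,-).
\]
Let $c$ be a vertex different from all $w_j$, and let $x\in L_c$. Choose $u\in L_v$ strictly above all elements of $T_x\cup\{x\}$ which lie in $L_v$. The inclusion $N'\subseteq\fa(u,-)$ is then bijective at $T_x$.

The module $\pi^*\fb(w_j,-)$ is the directed union of the $\fa(z,-)$ with $z\in L_{w_j}$. Therefore $\Hom(\pi^*\fb(w_j,-),\fa(x,-))=\fb(c,w_j)$. Now $(*)$ says that
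\[
\fb(c,v)\longrightarrow\bigoplus_j\fb(c,w_j),\qquad h\mapsto(a_jh)_j,
\]
is bijective. For $c=v$, each summand has dimension at least $\dim_kD_v$, so there is exactly one arrow $a\colon v\to w$. Composition with $a$ then gives bijections $\fb(c,v)\to\fb(c,w)$ for $c\ne w$, and $\fb(w,c)\to\fb(v,c)$ for $c\ne v$. It follows that the objects of $L_v$ are linked to those of $L_w$. This is impossible, as the two classes are distinct. The existence of a minimum is dual.
\end{proof}

\begin{remark}
A locally discrete linear order with a minimum and a maximum is either finite, or consists of $\bN$, followed by a linearly ordered family of copies of $\bZ$, followed by $-\bN$. Replacing a vertex by such an order is the same as replacing it by a linearly oriented quiver of type $A$, or by a thread arrow in the sense of \cite{BvR14}. For algebraically closed $k$, the categories $(kQ)[L]$ in Theorem \ref{thm:threads}(2) are thus exactly the path categories of strongly locally finite thread quivers.
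\end{remark}

\end{document}
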